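# Totally symmetric Grassmannian codes by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus, Iverson, Jasper and Mixon determined which branching summands of an irreducible representation of $S_n$ generate an equi-isoclinic tight fusion frame. We give a short proof of their full theorem, including the converse and all parameter formulas. It uses neither Young's orthogonal form nor standard tableaux. The angles come from the fact that every transposition other than $(n-1\ \ n)$ fixes $n-1$ or $n$. The three families in the original theorem are obtained at once, as a single family.

## 1. Introduction

Let $W_1,\dots,W_n$ be $r$-dimensional subspaces of a $d$-dimensional Euclidean space, with orthogonal projections $P_1,\dots,P_n$. The family is

- a *tight fusion frame* if $\sum_k P_k$ is a scalar;
- *equichordal* if $\operatorname{tr}(P_iP_j)$ is the same for all $i\ne j$;
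- *equi-isoclinic* with parameter $\alpha$ if $\|P_iw\|=\alpha\|w\|$ for all $i\ne j$ and $w\in W_j$;
- *totally symmetric* if every permutation of the subspaces is induced by an orthogonal map.

Equi-isoclinic tight fusion frames are optimal Grassmannian codes: they maximize the smallest angle between two of the subspaces.

We identify a partition with its Young diagram. Exponents denote repeated parts, and zero parts are dropped. A *corner* is a box whose deletion leaves a Young diagram. For $\lambda\vdash n$, let $V_\lambda$ be the corresponding real orthogonal irreducible representation of $S_n$. For integers $h,p,q\ge0$, put

$$
H_h(p,q)=\prod_{i=0}^{p-1}\prod_{j=0}^{q-1}(h+i+j+1)
=\prod_{i=0}^{p-1}\frac{(h+q+i)!}{(h+i)!}
=\prod_{j=0}^{q-1}\frac{(h+p+j)!}{(h+j)!}. \tag{1}
$$

**Theorem** (Fickus–Iverson–Jasper–Mixon [5, Theorem 5.3]). *Let $\mu$ be obtained from $\lambda\vdash n$ by deleting a corner. Let $W$ be the $V_\mu$-isotypic component of $V_\lambda$ under $S_{n-1}$, and assume $W\neq V_\lambda$. Put $d=\dim V_\lambda$ and $r=\dim W$, and let $W_k=gW$ for any $g\in S_n$ with $g(n)=k$.*

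**(A)** *The family $(W_k)_{k=1}^n$ is a totally symmetric, equichordal tight fusion frame.*

**(B)** *It is equi-isoclinic if and only if*

$$
\mu=\big((b+c)^a,\ b^c\big),\qquad \lambda=\big((b+c)^a,\ b+1,\ b^{c-1}\big) \tag{2}
$$

*for some integers $c\ge2$ and $a,b\ge0$ with $(a,b)\ne(0,0)$.*

**(C)** *In that case $\alpha=1/c$ and*

$$
n=ab+ac+bc+1,\qquad d=\frac{c^2\,nr}{(a+c)(b+c)},\qquad
r=\frac{(n-1)!}{H_0(c,a)\,H_0(c,b)\,H_{2c}(a,b)}.
$$

In words, $\mu$ is an $(a+c)\times(b+c)$ rectangle with its bottom-right $c\times c$ square removed, and $\lambda$ restores the top-left box of that square.

The statement in [5] lists three families. Its family (iii) is the case $a,b\ge1$. Its families (i) and (ii), with parameters $A\ge2$ and $B\ge1$, are the cases $(a,b,c)=(0,B,A)$ and $(B,0,A)$. For these two, (C) reads

$$
n=AB+1,\qquad d=\frac{A}{A+B}\,nr,\qquad r=\frac{(AB)!}{H_0(A,B)}.
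$$

In each family, the two factorial expressions for $r$ in [5] come from the two factorial expressions in (1).

### Previous work

The orbit construction goes back to Conway, Hardin and Sloane [1], and part (A) is essentially due to Creignou [2]. Et-Taoui [3] found an example with $(d,r,n)=(5,2,5)$. Parts (B) and (C) are the main result of [5], and a preliminary version appeared in [4].

The simplest previous proof I know is the one in [5]. It quotes Young's orthogonal form and computes a cross-Gram matrix in the basis of standard tableaux. It checks that the three families work, and proves the converse by cases on the number of corners of $\mu$ and the position of the added box. The formulas for $d$ and $r$ are left to the reader as a "straightforward (if tedious)" use of the hook length formula.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **The angles need no basis.** One inclusion–exclusion identity, followed by one projection, replaces Young's orthogonal form, the tableau embeddings and the matrix computation. The only numerical input is the eigenvalue of the sum of all transpositions, which we derive from the definition of $V_\lambda$.
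2. **There is one family instead of three.** A single monotone expression gives both directions of (B).
3. **The dimension $d$ needs no hook lengths.** It follows from tightness in one line. The hook length formula is used once, to evaluate $r$, and that calculation is given in full.

Section 4 also extends the classification from a single isotypic component to every $S_{n-1}$-invariant subspace of $V_\lambda$.

The ingredients are classical. Lemma 1 is due to Frobenius [6]. Identity (4) is a rearrangement of the relation between consecutive Jucys–Murphy elements, which is one step in the constructions of Young's forms by Murphy [9] and Okounkov–Vershik [10]. The values of the angles, and the observation that equal angles allow at most two corners, are in [5]. The relation used to find $d$ is the equality case of the bound of Lemmens and Seidel [8].

## 2. Background

A *tableau* $t$ of shape $\lambda\vdash n$ is any bijective filling of its boxes by $1,\dots,n$. Its *tabloid* $\{t\}$ records only the set of entries in each row. Take the tabloids as an orthonormal basis of a real permutation representation. Then $V_\lambda$ is the span of the vectors

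$$
e_t=\sum_\gamma \operatorname{sgn}(\gamma)\,\gamma\{t\},
$$

where $\gamma$ runs over the permutations preserving each column of $t$. Thus $\langle e_t,\{t\}\rangle=1$, and a transposition within a column of $t$ negates $e_t$. Isomorphic real orthogonal representations are orthogonally equivalent, so the theorem does not depend on this choice of model.

We quote three textbook facts [7, §§4, 9, 20]. All three are also used in [5], and none requires Young's orthogonal form.

- **Irreducibility.** The $V_\lambda$ are irreducible and pairwise inequivalent.
- **Branching rule.** Under $S_{n-1}$, the space $V_\lambda$ is the orthogonal sum of one copy of $V_\mu$ for each $\mu$ obtained from $\lambda$ by deleting a corner.
- **Hook length formula.** $\dim V_\lambda$ is $n!$ divided by the product of the hook lengths of the boxes of $\lambda$. The hook length of a box counts the box itself, the boxes to its right in its row, and the boxes below it in its column.

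We also use Schur's lemma in the following form: a symmetric operator commuting with an irreducible representation is a scalar, because its eigenspaces are invariant.

The *content* of the box in row $p$ and column $q$ is $q-p$. Let $\kappa(\lambda)$ be the sum of the contents of the boxes of $\lambda$. Let $T_n$ be the sum of all transpositions in $S_n$.

**Lemma 1.** *For every $\lambda\vdash n$, the operator $T_n$ acts on $V_\lambda$ as the scalar $\kappa(\lambda)$.*

*Proof.* Since $T_n$ is central and symmetric, it acts as a scalar. For any tableau $t$, this scalar is

$$
\langle T_ne_t,\{t\}\rangle=\sum_{\tau=(i\ j)}\langle e_t,\tau\{t\}\rangle .
$$

A term is $1$ if $i,j$ share a row of $t$, and $-1$ if they share a column. Otherwise, say $i$ is in the higher row, and let $k$ be the entry in the row of $i$ and the column of $j$. Then $(j\ k)$ fixes $\tau\{t\}$ and negates $e_t$, so the term is $0$. The box $(p,q)$ has $q-1$ boxes to its left and $p-1$ above it, so the total is $\sum_{(p,q)\in\lambda}(q-p)$. ∎

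## 3. Proof of the theorem

The assumption $W\ne V_\lambda$ forces $n\ge3$. By the branching rule, $W\cong V_\mu$.

### Symmetry and tightness

Since $W$ is $S_{n-1}$-invariant, $W_k$ is well defined and $gW_k=W_{g(k)}$ for all $g\in S_n$. So the family is totally symmetric. In particular, all ordered pairs $(W_i,W_j)$ with $i\ne j$ are congruent, and the family is equichordal. The symmetric operator $\sum_kP_k$ commutes with $S_n$ and has trace $nr$, so

$$
\sum_kP_k=\frac{nr}{d}\,I. \tag{3}
$$

This proves (A).

### The angles

Let $s=(n-1\ \ n)$, and let $Q=P_{n-1}$ be the projection onto $sW$. Under $S_{n-2}$, the branching rule gives an orthogonal decomposition $W=\bigoplus_\nu U_\nu$ with $U_\nu\cong V_\nu$, where $\nu$ is $\mu$ with a corner deleted. Put

$$
\delta_\nu=\kappa(\lambda)-2\kappa(\mu)+\kappa(\nu)
=\operatorname{content}(\lambda\setminus\mu)-\operatorname{content}(\mu\setminus\nu).
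$$

**Lemma 2.** *If $w\in U_\nu$, then $sw=\delta_\nu\,Qw$.*

*Proof.* Let $T'=sT_{n-1}s$, the sum of the transpositions fixing $n-1$. Every transposition except $s$ fixes $n$ or $n-1$. By inclusion–exclusion,

$$
s=T_n-T_{n-1}-T'+T_{n-2}. \tag{4}
$$

By Lemma 1, the operators $T_n,T_{n-1},T_{n-2}$ multiply $w$ by $\kappa(\lambda),\kappa(\mu),\kappa(\nu)$, respectively. Also, $T'$ acts on $sW$ as $\kappa(\mu)$. Thus $T'Q=\kappa(\mu)Q$, and transposing gives $QT'=\kappa(\mu)Q$. Now apply (4) to $w$ and project:

$$
sw=Qsw=\big(\kappa(\lambda)-\kappa(\mu)-\kappa(\mu)+\kappa(\nu)\big)\,Qw. \qquad ∎
$$

In particular $\delta_\nu\ne0$. For $w=\sum_\nu w_\nu$ with $w_\nu\in U_\nu$, we get $Qw=s\sum_\nu w_\nu/\delta_\nu$, and hence

$$
\|Qw\|^2=\sum_\nu \frac{\|w_\nu\|^2}{\delta_\nu^2}.
$$

Since all pairs of subspaces are congruent, **the family is equi-isoclinic if and only if all the $|\delta_\nu|$ have a common value $c$, and then $\alpha=1/c$.**

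### The shapes

Write the box $\lambda\setminus\mu$ as $(a+1,b+1)$. Then $\mu_i>b$ for $i\le a$, and $\mu_{a+1}=b$. Also $(a,b)\ne(0,0)$, since $\mu$ is nonempty. A corner $(i,\mu_i)$ of $\mu$ gives

$$
\delta=(b-\mu_i)+(i-a).
$$

This expression is strictly increasing in $i$, negative for $i\le a$, and positive for $i>a$. So $|\delta|$ can be constant only if $\mu$ has at most one corner in its first $a$ rows and at most one below them. Each distinct nonzero row length gives a corner, so this means

$$
\mu=\big((b+p)^a,\ b^q\big)\qquad\text{for some } p,q\ge1.
$$

If $a=0$ or $b=0$, one of $p,q$ plays no role, and we take it equal to the other.

For such $\mu$, the corners give $\delta=-p$ (if $a>0$) and $\delta=q$ (if $b>0$). Hence $|\delta|$ has the constant value $c$ exactly when $p=q=c$, which is (2). Finally, the branching rule shows that $W=V_\lambda$ exactly when $\lambda$ is a rectangle, and in (2) this happens exactly when $c=1$. This proves (B), with $\alpha=1/c$.

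### The parameters

Counting the boxes of $\mu$ gives $n-1=(a+c)(b+c)-c^2=ab+ac+bc$. For a unit vector $w\in W$, equation (3) gives

$$
\frac{nr}{d}=\sum_k\|P_kw\|^2=1+\frac{n-1}{c^2}=\frac{(a+c)(b+c)}{c^2},
$$

which is the formula for $d$.

To find $r=\dim V_\mu$, cut $\mu$ into three possibly empty rectangles: an $a\times b$ block at the top left, an $a\times c$ block to its right, and a $c\times b$ block below it. Consider a box with $i$ boxes below it and $j$ to its right *within its own block*. Its hook length is $2c+i+j+1$ in the first block and $i+j+1$ in the other two. The product of all hook lengths is therefore $H_{2c}(a,b)\,H_0(c,a)\,H_0(c,b)$, and the hook length formula gives $r$. This proves (C) and completes the proof. ∎

**Example.** Take $\lambda=(3,2,1)$ and $\mu=(3,1,1)$, so that $(a,b,c)=(1,1,2)$ and $n=6$. The added box has content $0$ and the corners of $\mu$ have contents $\pm2$, so $\alpha=1/2$. Then $r=5!/(2\cdot2\cdot5)=6$ and $nr/d=1+5/4$, which gives $d=16$.

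## 4. Other invariant subspaces

This section is not needed for the theorem. The family $(W_k)$ can be formed from any $S_{n-1}$-invariant subspace $W$ of $V_\lambda$, as in [2]. This freedom yields no further equi-isoclinic examples.

**Proposition.** *Let $W$ be a nonzero proper $S_{n-1}$-invariant subspace of $V_\lambda$. If $(W_k)$ is equi-isoclinic, then $W$ is a single branching summand, and so is one of those listed in (2).*

*Proof.* The branching summands are irreducible and pairwise inequivalent, so $W$ is a sum of some of them. Suppose it contains those indexed by $\mu\ne\mu'$, and let $\nu=\mu\cap\mu'$. The only diagrams strictly between $\nu$ and $\lambda$ are $\mu$ and $\mu'$. By the branching rule, applied twice, the $V_\nu$-isotypic component $U$ of $V_\lambda$ under $S_{n-2}$ is nonzero and lies in $W$.

Since $s$ commutes with $S_{n-2}$, we have $U=sU\subseteq W_n\cap W_{n-1}$. Hence $\alpha=1$, and all the $W_k$ coincide. Then $W$ is $S_n$-invariant, contradicting irreducibility. ∎
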